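\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\DeclareMathOperator{\ben}{ben}
\newcommand{\eps}{\varepsilon}
\newcommand{\ds}{\displaystyle}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\setlist[enumerate]{label=(\roman*)}

\begin{document}
\title{The number of highly abundant numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An integer is highly abundant if the sum of its divisors exceeds that of every smaller integer. We prove that no power of $\log X$ bounds the number of highly abundant numbers up to $X$: this number lies between $(\log X)^{c\log\log X/\log\log\log X}$ and $\exp((\log X)^{21/80+o(1)})$. The lower bound also holds for sparsely totient numbers. Moreover, the largest prime factor of a large highly abundant number $n$ is asymptotic to $\log n$ and divides $n$ only once.
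\end{abstract}

\section{Introduction}

Denote by $\sigma(n)$ the sum of the divisors of $n$. After Pillai \cite{Pil} and Alaoglu and Erd\H{o}s \cite{AE}, one calls $n$ \emph{highly abundant} if
\begin{equation}\label{HA}
m<n\quad\Longrightarrow\quad\sigma(m)<\sigma(n).
\end{equation}
The corresponding notion for Euler's function is due to Masser and Shiu \cite{MS}: $n$ is \emph{sparsely totient} if
\begin{equation}\label{ST}
m>n\quad\Longrightarrow\quad\varphi(m)>\varphi(n).
\end{equation}
Finally, $n$ is \emph{superabundant} if $\sigma(m)/m<\sigma(n)/n$ for all $m<n$, which implies \eqref{HA}. We write $H(X)$, $F(X)$ and $A(X)$ for the numbers of highly abundant, sparsely totient and superabundant integers up to $X$. The three sequences are A002093, A036913 and A004394 in the OEIS.

In \cite{AE}, it is shown that
\begin{equation}\label{oldH}
H(X)\gg(\log X)^2,
\end{equation}
and the explicit family of sparsely totient numbers constructed in \cite{MS} gives
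\begin{equation}\label{oldF}
F(X)\gg(\log X)^2/\log\log X.
\end{equation}
Further families, built from two or three close primes, can be found in \cite{DEP}. Alaoglu and Erd\H{o}s asked whether $H(X)-A(X)$ tends to infinity, and Nicolas \cite{Nic69} proved that it does.

When $\sigma$ is replaced in \eqref{HA} by the number of divisors, one gets the highly composite numbers of Ramanujan \cite{Ram}. In \cite{Nic71}, their counting function is proved to be at most a fixed power of $\log X$. To our knowledge, it has remained open whether this is true of $H(X)$ and $F(X)$, and the exponent $2$ in \eqref{oldH} and \eqref{oldF} has not been improved. We show that the answer is negative in both cases.

\begin{theorem}\label{thmcount}
There is a constant $c>0$ such that, for all large $X$,
\begin{enumerate}
\item $\ds H(X)\ge\exp\Big(c\,\frac{(\log\log X)^2}{\log\log\log X}\Big)$,
\item $\ds F(X)\ge\exp\Big(c\,\frac{(\log\log X)^2}{\log\log\log X}\Big)$,
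\item $\ds H(X)\le\exp\big((\log X)^{21/80}(\log\log X)^{10}\big)$,
\item $A(X)\ll_K H(X)/(\log X)^K$ for every $K>0$. In particular, almost no highly abundant number is superabundant.
\end{enumerate}
\end{theorem}

\begin{rem}
The bounds (i) and (iii) are far apart, and we do not determine the order of $\log H(X)$. The exponent $21/80$ is half the exponent of Baker, Harman and Pintz for primes in short intervals.
\end{rem}

Points (iii) and (iv) require information on the factorization of a highly abundant number $n$. Let $P(n)$ be its largest prime factor. In \cite{AE}, one finds the bound $P(n)\ll\log n\,(\log\log n)^3$. It is also stated there that $P(n)^2$ divides $n$ in only finitely many cases, under an unproved hypothesis on the distribution of primes (cf.\ \cite[p.~465]{AE} and sequence A181310 of the OEIS).

For $j\ge1$, let $P_j^+(n)$ be the largest prime $p$ with $p^j\mid n$, and $P_j^-(n)$ the smallest prime $p$ with $p^j\nmid n$.

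\begin{theorem}\label{thmfact}
Let $n$ tend to infinity through the highly abundant numbers.
\begin{enumerate}
\item For each fixed $j\ge1$, $P_j^+(n)\sim P_j^-(n)\sim(j\log n)^{1/j}$.
\item The largest prime power dividing $n$ is at most $(\log n)^{1+o(1)}$.
\item Let $y$ be the $\omega(n)$-th prime, and let $\cD(n)$ consist of the primes $p\le y$ not dividing $n$ and the primes $p>y$ dividing $n$. Then
\[
\sum_{p\in\cD(n),\ p\ne P(n)}|p-y|\ll(\log n)^{21/40}(\log\log n)^{17}.
\]
\end{enumerate}
\end{theorem}

\begin{coro}
For highly abundant $n$, we have $P(n)\sim\log n$. Unconditionally, only finitely many such $n$ are divisible by $P(n)^2$.
\end{coro}

\begin{proof}
Take $j=1$ and $j=2$ in Theorem \ref{thmfact} (i).
\end{proof}

The lower bounds of Theorem \ref{thmcount} come from a local statement. Recall that $N$ is \emph{colossally abundant} if it maximizes $\sigma(N)/N^{1+\eps}$ for some $\eps>0$.

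\begin{theorem}\label{thmlocal}
There is a constant $c'>0$ with the following property. For every large $Y$, there is a colossally abundant number $N$, with $Y/2\le\log N\le3Y$, such that at least $\exp(c'(\log Y)^2/\log\log Y)$ highly abundant numbers $n$ satisfy
\begin{equation}\label{window}
|\log(n/N)|\le2(\log Y)^9/Y.
\end{equation}
The same holds for sparsely totient numbers $n$, with $N$ a product of all the primes below some bound.
\end{theorem}

The proof of Theorem \ref{thmlocal} considers the integers obtained from $N$ by exchanging primes $p$ very close to an integer $x\sim\log N$. Such an integer has to be compared only with integers of the same kind. Both $\log n$ and $\log\sigma(n)$ have expansions in the power sums of the differences $p-x$. As these sums are integers, the first one that differs decides both comparisons in the same direction, up to a degree of order $\log x/\log\log x$. Hence each possible vector of power sums supplies a highly abundant number.

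\subsection{Notation}

\begin{itemize}
\item The letters $p,q,Q,\ell$ denote primes, $\pi(x)$ counts the primes up to $x$, and $\omega(n)$ is the number of distinct prime factors of $n$.
\item A sum over $p^j\mid m$ runs over all prime powers dividing $m$, with $j\ge1$.
\item $e(u)=e^{2\pi iu}$, and $\|u\|$ is the distance from $u$ to the nearest integer.
\item $\theta=21/40$.
\item Implied constants are absolute, except that an $o(1)$ may depend on a parameter declared to be fixed. The numbers $X,Y,x,y$ are always assumed large enough.
\end{itemize}

\subsection{Plan of the article}

\begin{itemize}
\item Section \ref{secuse} gathers results on primes in short intervals, on power sums, and on the approximation of real numbers by quotients of products of primes.
\item Section \ref{secsuper} presents the superchampion numbers and the benefit.
\item In Section \ref{seclocal}, we prove Theorem \ref{thmlocal}. Of Section \ref{secuse}, this proof needs only Lemmas \ref{lemoccupied} and \ref{lemcheb}.
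\item In Section \ref{secben}, we bound the benefit of an arbitrary highly abundant number.
\item Theorem \ref{thmfact} is proved in Section \ref{secfact} and Theorem \ref{thmcount} in Section \ref{seccount}.
\end{itemize}

\section{Useful results}\label{secuse}

\subsection{Primes in short intervals}

Baker, Harman and Pintz \cite[p.~562]{BHP} have proved that, for large $z$,
\begin{equation}\label{bhp}
\pi(z+z^\theta)-\pi(z)\gg z^\theta/\log z.
\end{equation}
For much shorter intervals, we use a standard consequence of the sieve.

\begin{lem}\label{lemoccupied}
There is a constant $c_0>0$ such that $(y,y+\log Y]$ contains a prime for at least $c_0Y$ integers $y\in(Y,2Y]$.
\end{lem}

\begin{proof}
Put $h=\lfloor\log Y\rfloor$ and $\nu(y)=\pi(y+h)-\pi(y)$, and sum over the integers $y\in(Y,2Y]$. The prime number theorem gives $\sum\nu(y)\sim Y$. Uniformly in $b\ge1$, the number of $p\le3Y$ with $p+b$ prime is $\ll(b/\varphi(b))Y/\log^2Y$ (cf.\ \cite[Theorem 3.11]{HR}). Therefore
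\[
\sum\nu(y)^2\ll Y+\frac{hY}{\log^2Y}\sum_{b\le h}\frac b{\varphi(b)}\ll Y,
\]
and the Cauchy--Schwarz inequality gives the result.
\end{proof}

\subsection{Sets with distinct power sums}

The next lemma adapts to geometric spacing the argument with Chebyshev polynomials used in \cite{BEK} and \cite{KR} for sets of consecutive integers.

\begin{lem}\label{lemcheb}
Let $d\ge1$ be an integer and $\mathcal B$ a finite set of positive numbers whose logarithms differ pairwise by at least $2/d^2$. Then a subset $E$ of $\mathcal B$ is determined by the sums $\sum_{a\in E}a^i$, $1\le i\le2d-1$.
\end{lem}

\begin{proof}
Let $C_d$ be the Chebyshev polynomial of degree $d$, so that $|C_d|\le1$ on $[-1,1]$, $C_d(1)=1$ and $C_d'(1)=d^2$. Then
\[
G(u)=u\left(\frac{1-C_d(2u-1)}{2d^2(1-u)}\right)^2
\]
is a polynomial of degree $2d-1$ with $G(0)=0$ and $G(1)=1$. For $v>0$,
\[
0\le G(e^{-v})\le\frac{e^{-v}}{d^4(1-e^{-v})^2}=\frac1{4d^4\sinh^2(v/2)}\le\frac1{d^4v^2}.
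\]
Suppose that $E\ne E'$ have the same power sums, and let $b$ be the largest element of their symmetric difference. In the equality $\sum_{a\in E}G(a/b)=\sum_{a\in E'}G(a/b)$, cancel the common terms and isolate the term $a=b$. This gives
\[
1\le\sum_{a\in\mathcal B,\ a<b}G(a/b)\le\sum_{i\ge1}\frac1{4i^2}<1,
\]
a contradiction.
\end{proof}

\subsection{Quotients of products of primes}

In this paragraph, we set
\begin{equation}\label{Delta}
L=\log y,\qquad T=2y^\theta,\qquad t_0=\frac y{TL},\qquad\Delta=\Delta(y)=y^{\theta-1}L^{17}.
\end{equation}

\begin{lem}\label{lemexp}
Let $\cP$ be the set of primes in an interval $I=(z,z+T]\subset(y,2y]$. For $t_0\le|t|\le y^{1.96}$,
\[
\Big|\sum_{p\in\cP}p^{it}\Big|\le(1-4L^{-6})\,|\cP|.
\]
\end{lem}

\begin{proof}
Let $\eta=L^{-3}$ and $\psi(u)=(t/2\pi)\log u-\alpha$, with $\alpha$ real. Let $W$ be the number of integers $a\in I$ with $\|\psi(a)\|\le\eta$. We first show that $W\ll T/L^2$, uniformly in $\alpha$.

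Suppose that $|t|\le y/L^2$. Since $\psi$ is monotonic and $|\psi'|\asymp|t|/y$ on $I$, these integers lie in $O(1+|t|T/y)$ intervals of length $O(\eta y/|t|)$. Hence
\[
W\ll1+\frac{|t|T}y+\frac{\eta y}{|t|}+\eta T\ll\frac T{L^2}.
\]

Suppose that $|t|>y/L^2$. For $1\le h\le L^3$, we have $|h\psi''|\asymp\lambda=h|t|/y^2$ on $I$. Van der Corput's second derivative test \cite[Theorem 2.2]{GK} gives
\[
\sum_{a\in I}e(h\psi(a))\ll T\lambda^{1/2}+\lambda^{-1/2}\ll Ty^{-0.02}L^{3/2}+y^{1/2}L\ll Ty^{-0.01}.
\]
By the Erd\H{o}s--Tur\'an inequality \cite[Chapter 1]{Mon},
\[
W\ll\eta T+\frac T{L^3}+\sum_{h\le L^3}\frac1h\Big|\sum_{a\in I}e(h\psi(a))\Big|\ll\frac T{L^3}.
\]

From \eqref{bhp}, $|\cP|\gg T/L$. So at least half of the $p\in\cP$ satisfy $\|\psi(p)\|>\eta$, and thus $\cos2\pi\psi(p)\le1-8\eta^2$. It remains to choose $\alpha$ so that $\sum_{p\in\cP}e(\psi(p))$ is real and nonnegative.
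\end{proof}

\begin{prop}\label{propapprox}
Let $\Delta\le\delta\le1$ and $s=\lceil L^8\rceil$. There are distinct primes $q_0,\dots,q_s\in(y/2,y]$ and $Q_0,\dots,Q_s>y$ such that
\begin{equation}\label{approx}
0<\delta-\log\frac{Q_0\cdots Q_s}{q_0\cdots q_s}\le y^{2\theta-3}
\end{equation}
and
\begin{equation}\label{small}
\sum_{i=1}^s\log\frac{Q_i}y+\sum_{i=0}^s\log\frac y{q_i}\le\frac\Delta4,\qquad
\delta-\Delta\le\log\frac{Q_0}y\le\delta.
\end{equation}
\end{prop}

\begin{proof}
By \eqref{bhp}, we may fix distinct primes $q_0,\dots,q_s$ in $(y-T,y]$. For $1\le i\le s$, choose $Q_i$ uniformly and independently among the primes of $(y+(i-1)T,y+iT]$. Let $Z$ be the left-hand side of the first inequality of \eqref{small}. For every choice, $0\le Z\ll s^2T/y$, so that $Z\le\Delta/4$.

Put $\rho=y^{2\theta-3}/2=y^{-1.95}/2$. Fix a smooth function $K\ge0$ of integral $1$, with support in $(-1,1)$, and let $\widehat K(t)=\int K(v)e^{itv}\,dv$. Define
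\begin{equation}\label{density}
D(u)=\frac1\rho\,\mathbb E\,K\Big(\frac{u-Z}\rho\Big)
=\frac1{2\pi}\int_{\mathbb R}\widehat K(\rho t)\,\mathbb E(e^{itZ})\,e^{-itu}\,dt.
\end{equation}
The function $D$ is nonnegative, has integral $1$, and vanishes outside $[-\rho,\Delta/4+\rho]$. Its maximum $\mu=D(u_0)$ is therefore at least $1$.

For $t_0\le|t|\le y^{1.96}$, Lemma \ref{lemexp} gives
\[
|\mathbb E(e^{itZ})|\le(1-4L^{-6})^s\le e^{-4L^2}.
\]
Since $\widehat K(t)\ll|t|^{-301}$, the range $|t|>y^{1.96}$ contributes $O(\rho^{-1}y^{-3})$ to the integral in \eqref{density}. So, if $D_0$ denotes the contribution of $|t|\le t_0$, we have $|D-D_0|\le1/10$ on $\mathbb R$.

Now $D_0$ is an entire function of exponential type at most $t_0$, bounded on $\mathbb R$. Bernstein's inequality \cite[Theorem 11.1.2]{Boas} gives $|D_0'|\le t_0\sup_{\mathbb R}|D_0|\le t_0(\mu+1/10)$ on $\mathbb R$. On the interval $J$ of centre $u_0$ and length $1/t_0$, it follows that
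\[
D(u)\ge\mu-\frac2{10}-\frac12\Big(\mu+\frac1{10}\Big)>0.
\]
Consequently $J\subset[-\rho,\Delta/4+\rho]$, and for each $u\in J$ some choice of $Q_1,\dots,Q_s$ satisfies $|Z-u|<\rho$.

The real numbers $z$ with $\delta-\rho-\log(z/y)\in J$ satisfy
\[
\Delta/2\le\delta-\Delta/2\le\log(z/y)\le\delta\le1.
\]
They form an interval of length at least $y/t_0=TL$ inside $[y,3y]$. By \eqref{bhp}, one of them is a prime $Q_0$. Choose $Q_1,\dots,Q_s$ as above for $u=\delta-\rho-\log(Q_0/y)$. Then $Z+\log(Q_0/y)$ lies in $(\delta-2\rho,\delta)$, which is \eqref{approx}. Finally, $Q_0$ differs from the other $Q_i$, since $\log(Q_i/y)\le\Delta/4$ for $i\ge1$.
\end{proof}

\section{Superchampion numbers}\label{secsuper}

The method of this section is classical. Superchampion numbers go back to Ramanujan \cite{Ram} and, for $\sigma$, to \cite{AE}. The benefit is the tool of \cite{Nic69,Nic71,EN}. The thresholds $x_j$ and the bracketing by consecutive superchampions in Section \ref{secben} are the analogues of those used for the Landau function in \cite{DNZ} and \cite[Section 3]{DN}.

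\subsection{Definition of superchampion numbers}

To treat both problems together, let $(g,\kappa)$ be either $(\sigma,1)$ or $(\varphi,-1)$. Thus $g(p)=p+\kappa$. We say that $m$ \emph{beats} $n$ if
\[
\kappa(n-m)>0\quad\text{and}\quad\kappa(g(m)-g(n))\ge0,
\]
and that $n$ is a \emph{record} if no integer beats it. By \eqref{HA} and \eqref{ST}, the records are the highly abundant numbers if $g=\sigma$, and the sparsely totient numbers if $g=\varphi$.

Put $f(m)=(g(m)/m)^\kappa$. Then $\log f(m)=\sum_{p^j\mid m}w_j(p)$, where, for real $t>1$,
\[
w_1(t)=\kappa\log\Big(1+\frac\kappa t\Big),\qquad w_1'(t)=-\frac1{t(t+\kappa)},
\]
and, for $j\ge2$,
\[
w_j(t)=\log\Big(1+\frac1{t+t^2+\dots+t^j}\Big)\ \text{ if }g=\sigma,\qquad
w_j(t)=0\ \text{ if }g=\varphi.
\]
The sequence $(w_j(t))_{j\ge1}$ is nonincreasing, and $w_j(t)\le t^{-j}$ if $j\ge2$ or $g=\sigma$.

\begin{definition}
For a real number $x>1$, put $\eps=\eps(x)=w_1(x)/\log x$ and
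\begin{equation}\label{Phi}
\Phi(m)=\eps\log m-\log f(m)=\sum_{p^j\mid m}\big(\eps\log p-w_j(p)\big).
\end{equation}
A positive integer $N$ which minimizes $\Phi$ is a superchampion of parameter $x$. The benefit of $m$ is $\ben(m)=\Phi(m)-\Phi(N)\ge0$. The cost of $p^j$ is $c_j(p)=|\eps\log p-w_j(p)|$.
\end{definition}

The map $x\mapsto\eps(x)$ is a decreasing bijection from $(1,\infty)$ onto $(0,\infty)$, and $\eps\sim1/(x\log x)$. The quantity $\eps\log p-w_j(p)$ is nondecreasing in $j$, and positive for all but finitely many $p^j$. Hence $N$ is a superchampion exactly when it is divisible by every $p^j$ for which this quantity is negative, and by none for which it is positive. It follows that
\begin{equation}\label{bensum}
\ben(m)=\sum c_j(p),
\end{equation}
the sum being over the prime powers $p^j$ dividing exactly one of $m$ and $N$.

Every prime $p<x$ divides $N$, and no prime $p>x$ does. For $g=\sigma$, $N$ is colossally abundant. For $g=\varphi$, it is squarefree.

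\subsection{Estimates of the costs and of the benefit}

\begin{lem}\label{lemcost}
Let $N$ be a superchampion of large parameter $x$.
\begin{enumerate}
\item For every $p$, $c_1(p)\gg\min(|p-x|,x)/x^2$. If $|p-x|\le x/2$, then $c_1(p)\ll|p-x|/x^2$.
\item Let $j\ge2$. If $p^j\mid N$, or if $c_j(p)\le\eps/2$, then $p^j\ll x\log x$.
\item $\log N\sim x$ and $P(N)\sim x$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $c_1(p)=|w_1(p)-w_1(x)|+\eps|\log(p/x)|$, and the formula for $w_1'$ gives (i). Under either hypothesis of (ii), $p^{-j}\ge w_j(p)\ge\eps(\log2-1/2)$, which proves (ii). There are $O(\sqrt z)$ prime powers $p^j\le z$ with $j\ge2$. So (ii) gives $\log N=\sum_{p<x}\log p+O(\sqrt x\log^2x)$, and (iii) follows from the prime number theorem.
\end{proof}

\begin{lem}\label{lembeat}
Let $x$ be large.
\begin{enumerate}
\item If $m$ beats $n$, then $\ben(m)+\frac12|\log(n/m)|\le\ben(n)$.
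\item If $g=\sigma$, $n$ is highly abundant and $m<n$, then $\ben(n)\le\ben(m)+2\log(n/m)$.
\end{enumerate}
\end{lem}

\begin{proof}
Both points follow from $\eps<1/2$ and the identity
\[
\ben(n)-\ben(m)=(\kappa+\eps)\log\frac nm+\kappa\log\frac{g(m)}{g(n)}.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thmlocal}}\label{seclocal}

In this section, $g$ is $\sigma$ or $\varphi$, and
\[
L=\log Y,\qquad B=\frac{L^8}{Y^2},\qquad V=L^9,\qquad
d=\Big\lfloor\frac L{20\log L}\Big\rfloor,\qquad k=2d-1.
\]
With this choice,
\begin{equation}\label{Vk}
V^{k+1}\le Y^{9/10}.
\end{equation}

\subsection{Choice of the parameter $x$}

We call an integer $x\in[Y,3Y]$ \emph{regular} if, for the parameter $x$, we have $c_j(p)>B$ for every prime $p$ and every $j\ge2$.

\begin{lem}\label{lemregular}
All but $O(Y^{1/2}L^{10})$ integers of $[Y,3Y]$ are regular.
\end{lem}

\begin{proof}
Suppose that $c_j(p)\le B$ with $j\ge2$. Since $B\le\eps/2$, Lemma \ref{lemcost} (ii) gives $p^j\ll YL$. This leaves $O(\sqrt{YL})$ possibilities for $p^j$. For each of them, $\eps(x)$ lies in a given interval of length $2B/\log p$. On $[Y,3Y]$,
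\[
-\eps'(x)\ge-\frac{w_1'(x)}{\log x}\gg\frac1{Y^2L},
\]
so that $x$ lies in an interval of length $O(L^9)$.
\end{proof}

\begin{prop}\label{propset}
There are an even regular integer $x\le2Y+2L^5$, an integer $r\asymp L^2/\log L$ and a set $\cS$ of $2r$ primes such that
\begin{enumerate}
\item $r$ elements of $\cS$ lie in $[x-2L^5,x)$ and the other $r$ lie in $(x,x+2L^5]$,
\item a subset $E$ of $\cS$ with $r$ elements is determined by the sums $\sum_{p\in E}(p-x)^i$, $1\le i\le k$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $R=\lfloor d^2(\log L)/3\rfloor\asymp L^2/\log L$. For $1\le i\le R$, put
\[
b_i=\lfloor L^4\exp(3i/d^2)\rfloor\le L^5.
\]
Let $\mathcal Y$ be the set of integers $y\in(Y,2Y]$ such that every integer of $[y,y+2L^5]$ is regular. By Lemma \ref{lemregular}, it omits only $o(Y)$ integers of $(Y,2Y]$. By Lemma \ref{lemoccupied}, for each $i$, the interval $(y+b_i,y+b_i+L]$ contains a prime for at least
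\[
c_0Y-L^5-o(Y)\ge c_0Y/2
\]
elements $y$ of $\mathcal Y$. Hence there is one $y\in\mathcal Y$ for which this happens for at least $c_0R/3$ indices $i$.

Put $r=\lfloor c_0R/6\rfloor$, keep $2r$ of these indices, and form $\cS$ by taking one prime $p$ for each. The prime of index $i$ satisfies
\[
\log(p-y)=4\log L+3i/d^2+O(L^{-3}).
\]
As $L^{-3}=o(d^{-2})$, these primes are distinct and the numbers $p-y$ satisfy the hypothesis of Lemma \ref{lemcheb}.

Let $x-1$ be the $r$-th smallest element of $\cS$. Then $x$ is even and regular, and (i) holds. By the binomial formula, the sums in (ii) and the cardinality $r$ determine the sums $\sum_{p\in E}(p-y)^i$ for $1\le i\le k$. By Lemma \ref{lemcheb}, they determine $E$.
\end{proof}

\subsection{The integers of small benefit}

Let $x$, $r$, $\cS$ be given by Proposition \ref{propset}, and let $N$ be a superchampion of parameter $x$.

Suppose that $\ben(m)\le B$. As $x$ is regular, \eqref{bensum} shows that $m$ and $N$ are divisible by the same prime powers $p^j$ with $j\ge2$. So, whenever the exponents of $p$ in $m$ and $N$ differ, one is $0$ and the other is $1$. Thus
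\begin{equation}\label{ep}
\frac mN=\prod_pp^{e_p},\qquad\frac{g(m)}{g(N)}=\prod_p(p+\kappa)^{e_p},\qquad e_p\in\{-1,0,1\}.
\end{equation}
Since $B=o(1/x)$, Lemma \ref{lemcost} (i) and \eqref{bensum} give $\sum_p|e_p|\,|p-x|\ll Bx^2\ll L^8$. This sum is therefore at most $V$. Define the integers
\[
S_i(m)=\sum_pe_p(p-x)^i\qquad(i\ge0).
\]
Then
\begin{equation}\label{Si}
|S_i(m)|\le V^i\quad(i\ge1),\qquad|\log(m/N)-S_0(m)\log x|\le2V/x.
\end{equation}
Let
\[
\cA=\{m\ge1:\ \ben(m)\le B,\ S_0(m)=0\}.
\]
By \eqref{Si}, every element of $\cA$ satisfies \eqref{window}, and so $\cA$ is finite. We split $\cA$ into \emph{classes} according to the value of the vector $(S_1(m),\dots,S_k(m))$.

\begin{prop}\label{propclass}
Every class contains a record.
\end{prop}

\begin{proof}
Let $n$ be the smallest element of a class if $g=\sigma$, and the largest if $g=\varphi$. Suppose that some $m$ beats $n$.

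By Lemma \ref{lembeat} (i), $\ben(m)\le B$ and $|\log(m/n)|\le2B$. In particular $|\log(m/N)|\le1$, and \eqref{Si} forces the integer $S_0(m)$ to vanish. So $m\in\cA$. By the choice of $n$, the integers $m$ and $n$ lie in different classes. Let $j\le k$ be the least index with $S_j(m)\ne S_j(n)$.

For $z\in\{x,x+\kappa\}$, put
\[
\Lambda(z)=\sum_{i\ge j}(-1)^{i-1}\,\frac{S_i(m)-S_i(n)}{i\,z^i}.
\]
Expand $\log(z+(p-x))$ in powers of $(p-x)/z$. From \eqref{ep}, we get
\[
\log\frac mn=\Lambda(x),\qquad\log\frac{g(m)}{g(n)}=\Lambda(x+\kappa).
\]
Since $S_j(m)-S_j(n)$ is a nonzero integer, the first term of $\Lambda(z)$ has absolute value at least $1/(jz^j)$. By \eqref{Si} and \eqref{Vk}, the sum of the absolute values of the other terms is at most
\[
\frac2j\sum_{i>j}\Big(\frac Vz\Big)^i\le\frac1{jz^j}\cdot\frac{4V^{k+1}}z<\frac1{jz^j}.
\]
Hence $\Lambda(x)$ and $\Lambda(x+\kappa)$ are nonzero and have the same sign. The same is then true of $m-n$ and $g(m)-g(n)$, which contradicts the assumption that $m$ beats $n$.
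\end{proof}

\subsection{The number of classes}

For a subset $E$ of $\cS$ with $r$ elements, define the integer
\[
n_E=N\prod_{p\in E}p\Big/\prod_{p\in\cS,\ p<x}p.
\]
By Lemma \ref{lemcost} (ii), the primes $p<x$ of $\cS$ divide $N$ exactly once. From \eqref{bensum} and Lemma \ref{lemcost} (i),
\[
\ben(n_E)\le\sum_{p\in\cS}c_1(p)\ll rL^5/x^2=o(B).
\]
Also $S_0(n_E)=0$, so that $n_E\in\cA$. The difference $S_i(n_E)-\sum_{p\in E}(p-x)^i$ does not depend on $E$. By Proposition \ref{propset} (ii), the integers $n_E$ therefore lie in distinct classes.

By Proposition \ref{propclass}, $\cA$ contains at least $\binom{2r}r\ge2^r$ records, and $r\gg L^2/\log L$. Finally, Lemma \ref{lemcost} (iii) gives $Y/2\le\log N\le3Y$. This proves Theorem \ref{thmlocal}.\qed

\section{Study of the benefit of a highly abundant number}\label{secben}

From now on, $g=\sigma$ and $f(m)=\sigma(m)/m$.

\subsection{The thresholds $x_j$}

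For $j\ge1$, let $x_j>1$ be the unique solution of $w_j(x_j)=\eps\log x_j$. We have $x=x_1>x_2>\cdots$. A superchampion of parameter $x$ is divisible by $p^j$ if $p<x_j$, and is not if $p>x_j$. As $w_j$ is decreasing,
\begin{equation}\label{cj}
c_j(p)=|w_j(p)-w_j(x_j)|+\eps\,|\log(p/x_j)|.
\end{equation}

\begin{lem}\label{lemxj}
Let $j$ be fixed and $x\to\infty$. Then $x_j\sim(jx)^{1/j}$. For a prime $p$ depending on $x$, we have $c_j(p)=o(1/x)$ if and only if $p\sim x_j$.
\end{lem}

\begin{proof}
We have $x_j\to\infty$ and $w_j(t)\sim t^{-j}$, whence $x_j^j\log x_j\sim x\log x$. This gives first $j\log x_j\sim\log x$, and then $x_j^j\sim jx$. For fixed $\lambda>0$, it follows that
\[
x\,|w_j(\lambda x_j)-w_j(x_j)|+x\eps\,|\log\lambda|\longrightarrow|\lambda^{-j}-1|/j.
\]
The right-hand side of \eqref{cj} increases as $p$ moves away from $x_j$ in either direction, and the second assertion follows.
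\end{proof}

\subsection{The superchampion attached to $n$}\label{parattached}

List the prime powers $p^j$ in nonincreasing order of $w_j(p)/\log p$, breaking ties once and for all. The first $i$ of them are the prime power divisors of an integer $N_i\ge2^i$.

For large $n$, define $i$ by $N_i\le n/\log n<N_{i+1}$ and put $N=N_i$. Define $x$ by requiring that $\eps(x)$ be the $(i+1)$-th ratio of the list. Both $N_i$ and $N_{i+1}$ are superchampions of parameter $x$, so their quotient is a prime not exceeding $x$. Thus $\log n\le n/N\le x\log n$. By Lemma \ref{lemcost} (iii),
\begin{equation}\label{nN}
x\sim\log n\quad\text{and}\quad x/2\le n/N\le2x^2.
\end{equation}
In the rest of the article, costs and benefits refer to this parameter $x$.

\begin{prop}\label{propben}
When $n$ tends to infinity through the highly abundant numbers, $\ben(n)=o(1/x)$.
\end{prop}

\begin{proof}
Fix an integer $k\ge4$. In three steps, we build an integer $m$ of small benefit lying just below $n$.

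First, let $\ell_1<\dots<\ell_{2k+1}$ be the smallest primes exceeding $x_k$. By the prime number theorem, they are all asymptotic to $x_k$. By Lemma \ref{lemxj}, they lie in $[x^{1/k},x^{2/k}]$ and are smaller than $x_{k-1}$. So each has exponent $k-1$ in $N$. By \eqref{nN}, there is an $h$ with $0\le h\le2k$ such that $M_1=N\ell_1\cdots\ell_h$ satisfies
\[
x^{1/k}\le n/M_1<x^{3/k}.
\]
By \eqref{bensum} and Lemma \ref{lemxj}, $\ben(M_1)=\sum_{i\le h}c_k(\ell_i)=o(1/x)$.

Next, put $a=\lfloor e^{-1/k}n/M_1\rfloor$ and $M=aM_1$. Then
\[
\delta:=\log(n/M)=1/k+o(1).
\]
Since $f(M)\ge f(M_1)$ and $\eps\log x\le1/x$,
\[
\ben(M)\le\ben(M_1)+\eps\log a\le(3/k+o(1))/x.
\]

Finally, let $y=P(N)\sim x$. As $a\le x^{3/4}$ and $\ell_i\le x^{1/2}$, the integer $M$ is divisible exactly once by each prime of $(y/2,y]$, and by no larger prime. Apply Proposition \ref{propapprox} to $y$ and $\delta$, and set $m=MQ_0\cdots Q_s/(q_0\cdots q_s)$. Then
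\[
0<\log(n/m)\le y^{2\theta-3}=o(1/x).
\]
Moreover,
\[
w_1(q_i)-w_1(Q_i)\le\int_{q_i}^{Q_i}\frac{dt}{t^2}\le\frac2y\log\frac{Q_i}{q_i},
\]
so that $\ben(m)-\ben(M)\le(\eps+2/y)\delta=(2/k+o(1))/x$.

Lemma \ref{lembeat} (ii) now gives $\limsup x\ben(n)\le5/k$. Neither $x$ nor $\ben(n)$ depends on $k$, and $k$ is arbitrary.
\end{proof}

\section{Proof of Theorem \ref{thmfact}}\label{secfact}

Let $n$ be a large highly abundant number, with $N$ and $x$ as in Section \ref{parattached}.

\subsection{Proof of Theorem \ref{thmfact} (i)}

Fix $j$. By \eqref{bensum}, Proposition \ref{propben} and Lemma \ref{lemxj}, all the primes $p$ such that $p^j$ divides exactly one of $n$ and $N$ are $(1+o(1))x_j$. With the prime number theorem, this gives $P_j^\pm(n)\sim x_j$. By Lemma \ref{lemxj} and \eqref{nN}, $x_j\sim(j\log n)^{1/j}$.\qed

\subsection{Proof of Theorem \ref{thmfact} (ii)}

Put $z=x\log^2x$, and suppose that $p^h\mid n$ with $p^h>z$. If $z<p^j\le p^h$, then $w_j(p)<1/z\le(\eps/2)\log p$. So $p^j\nmid N$ and $c_j(p)\ge(\eps/2)\log p$. There are at least $h-\log z/\log p$ such exponents $j$. By \eqref{bensum} and Proposition \ref{propben},
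\[
\log(p^h/z)\le2\ben(n)/\eps=o(\log x).
\]
Hence $p^h\le x^{1+o(1)}$.\qed

\subsection{Proof of Theorem \ref{thmfact} (iii)}

Let $y$ be the $\omega(n)$-th prime. Split $\cD(n)$ into the set $\mathcal U$ of its elements larger than $y$ and the set $\mathcal V$ of the others. By the definition of $y$, $|\mathcal U|=|\mathcal V|$. By point (i), $y$ and all elements of $\cD(n)$ are $(1+o(1))x$, and $p^2\nmid n$ for $p>y/2$. Put
\[
n_0=n\prod_{p\in\mathcal V}p\Big/\prod_{p\in\mathcal U}p,\qquad
\delta=\log\frac n{n_0}=\sum_{p\in\cD(n)}\Big|\log\frac py\Big|.
\]
The integer $n_0$ is divisible exactly once by each prime of $(y/2,y]$, and by no larger prime. We have
\[
\ben(n)\ge\Phi(n)-\Phi(n_0)=\eps\delta+\sum_{p\in\cD(n)}|w_1(p)-w_1(y)|\gg\frac\delta x,
\]
so that $\delta=o(1)$ by Proposition \ref{propben}.

With $\Delta=\Delta(y)$ as in \eqref{Delta}, it suffices to prove that
\begin{equation}\label{goal}
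\sum_{p\in\cD(n),\ p\ne P(n)}|\log(p/y)|\ll\Delta.
\end{equation}
This is clear if $\delta<\Delta$, so we assume $\delta\ge\Delta$. Then $P(n)\in\mathcal U$, and the sum in \eqref{goal} equals $\delta-a$, where $a=\log(P(n)/y)\in(0,\delta]$.

Apply Proposition \ref{propapprox} to $y$ and $\delta$, and set $m=n_0Q_0\cdots Q_s/(q_0\cdots q_s)$. Then $m<n$, so $\sigma(m)<\sigma(n)$, and
\begin{equation}\label{fmfn}
\log f(m)-\log f(n)<\log(n/m)\le y^{2\theta-3}\le\Delta^2/y\le\delta\Delta/y.
\end{equation}

We bound the left-hand side from below by convexity. On $[-1,1]$, let
\[
\chi(u)=w_1(ye^u)-w_1(y)+\frac u{y+1}.
\]
Then $\chi(0)=\chi'(0)=0$ and $\chi''(u)=ye^u/(1+ye^u)^2\asymp1/y$. Hence $0\le\chi(u)\ll u^2/y$ and $\chi'(u)\ll|u|/y$. For $0<u\le1$,
\begin{equation}\label{slope}
\frac d{du}\,\frac{\chi(u)}u=\frac1{u^2}\int_0^uv\,\chi''(v)\,dv\gg\frac1y.
\end{equation}
Since $|\mathcal U|=|\mathcal V|$ and $\chi(u)/u$ is increasing,
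\begin{align*}
\log\frac{f(n)}{f(n_0)}
&=-\frac\delta{y+1}+\sum_{p\in\mathcal U}\chi\Big(\log\frac py\Big)-\sum_{p\in\mathcal V}\chi\Big(\log\frac py\Big)\\
&\le-\frac\delta{y+1}+\delta\,\frac{\chi(a)}a.
\end{align*}
In the same way, from $\log(m/n_0)<\delta$ and \eqref{small},
\begin{align*}
\log\frac{f(m)}{f(n_0)}
&\ge-\frac\delta{y+1}+\chi\Big(\log\frac{Q_0}y\Big)-\sum_{i=0}^s\chi\Big(\log\frac{q_i}y\Big)\\
&\ge-\frac\delta{y+1}+\chi(\delta)-O\Big(\frac{\delta\Delta}y\Big).
\end{align*}
Inserting these two bounds in \eqref{fmfn} and dividing by $\delta$, we obtain
\[
\frac{\chi(\delta)}\delta-\frac{\chi(a)}a\ll\frac\Delta y.
\]
By \eqref{slope}, $\delta-a\ll\Delta$, which is \eqref{goal}.\qed

\section{Proof of Theorem \ref{thmcount}}\label{seccount}

\subsection{Proof of Theorem \ref{thmcount} (i) and (ii)}

Apply Theorem \ref{thmlocal} with $Y=(\log X)/4$. The integers $n$ it provides satisfy $\log n\le3Y+1\le\log X$, and $\log Y\sim\log\log X$.\qed

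\subsection{Proof of Theorem \ref{thmcount} (iii)}

Put $z=(\log X)^2$. Let $n\le X$ be highly abundant and larger than a suitable absolute constant. Let $N=N_i$ and $x\le2\log X$ be attached to $n$ as in Section \ref{parattached}. By Theorem \ref{thmfact} (ii) and Lemma \ref{lemcost} (ii), every prime power dividing $n$ or $N$ is at most $x^{3/2}\le z$.

Let $\cE$ be the set of the $p^j$ with $j\ge2$ which divide exactly one of $n$ and $N$. As $\ben(n)\le1/x$, at most $x^{1/4}$ elements of $\cE$ have a cost exceeding $x^{-5/4}$. By \eqref{cj}, the others satisfy
\[
|\log(p/x_j)|\ll x^{-1/4}\log x.
\]
Since $x_j\le x_2\ll\sqrt x$, this allows $O(x^{1/4}\log x)$ primes for each of the $O(\log x)$ possible exponents $j$. Therefore
\[
|\cE|\ll x^{1/4}\log^2x\ll(\log X)^{21/80}.
\]
The distances from $y$ to $h\ge2$ distinct integers have a sum $\gg h^2$. So Theorem \ref{thmfact} (iii) gives
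\[
|\cD(n)|\ll(\log X)^{21/80}(\log\log X)^{17/2}.
\]

The $\omega(n)$-th prime $y$ and the set $\cD(n)$ determine the primes dividing $n$. The index $i$ and the set $\cE$ determine the higher prime powers dividing $n$. The integers $y$ and $i$, and all elements of $\cD(n)$ and $\cE$, are at most $z$. It follows that
\[
\log H(X)\ll(\log X)^{21/80}(\log\log X)^{17/2}\log z\ll(\log X)^{21/80}(\log\log X)^{19/2},
\]
which proves (iii).\qed

\subsection{Proof of Theorem \ref{thmcount} (iv)}

In a superabundant number $n$, the exponent of $p$ is a nonincreasing function of $p$ (cf.\ \cite[Theorem 1]{AE}). So $n$ is determined by the numbers $r_j$ of primes $p$ with $p^j\mid n$.

Keep $z=(\log X)^2$. If $n\le X$ exceeds an absolute constant, Theorem \ref{thmfact} (ii) gives $0\le r_j\le z^{1/j}-1$. In particular, $r_j=0$ for $j>\log z/\log2$. Hence
\[
A(X)\le O(1)+\prod_{j\le\log z/\log2}z^{1/j}\le\exp\big(O(\log\log X\,\log\log\log X)\big),
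\]
and (iv) follows from (i).\qed

\end{document}
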